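\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Zcal{{\mathcal Z}}
\def\afrak{{\mathfrak a}}
\def\pfrak{{\mathfrak p}}
\def\Kbar{{\bar K}}
\def\an{\mathrm{an}}
\def\ord{\mathrm{ord}}
\def\Nm{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}

\begin{document}

\title[$S$-Integrality and Multiplicative Dependence]{$S$-Integrality and Multiplicative Dependence on Varieties over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_n$ be rational functions on a smooth projective variety over a number field, whose values at a point $P$ are multiplicatively independent. We show that only finitely many of the prime divisors on which the $f_i$ become dependent are $S$-integral with respect to $P$. On a curve, a dependent point of large degree $D$ meets $P$ at a prime of norm $\gg D^{1/2}/\log D$. This extends theorems of Baker-Ih-Rumely and Grant-Ih from $\GG_m$ to subvarieties of arbitrary tori.
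\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth, projective, geometrically irreducible variety over a number field $K$, and fix a flat projective model $\Vcal$ of $V$ over $\Ocal_K$. A subvariety $Z$ of $V_{\Kbar}$ \emph{meets} a point $P\in V(K)$ at a prime $\pfrak$ of $K$ if the closures of $Z$ and $P$ in $\Vcal$ intersect above $\pfrak$. Given a finite set $S$ of places of $K$ containing the archimedean ones, $Z$ is \emph{$S$-integral with respect to $P$} if it meets $P$ at no prime outside $S$.

Let $f_1,\dots,f_n\in K(V)^\times$; constant functions are allowed. For $a\in\ZZ^n$ put $f^a=f_1^{a_1}\cdots f_n^{a_n}$ and $|a|=\sum|a_i|$. Suppose that $Z$ is irreducible and is not contained in the support of the divisor of any $f_i$. We call $Z$ \emph{dependent} if $f^a=1$ on $Z$ for some $a\neq0$, and \emph{independent} otherwise. The dependent prime divisors are thus the components of the hypersurfaces cut out on $V$ by the algebraic subgroups of codimension one in $\GG_m^n$. When $V$ is a curve they are the points studied by Bombieri-Masser-Zannier \cite{BMZ}.

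A conjecture of Ih predicts that torsion points are rarely $S$-integral with respect to a divisor which is not itself torsion; see \cite{BIR} and \cite{GI}. If one fixes the point and lets the divisor vary among the special ones, then the problem makes sense on every subvariety of a torus.

\begin{ques}\label{MainQues}
Let $P\in V(K)$ be independent. Are only finitely many dependent prime divisors of $V_{\Kbar}$ $S$-integral with respect to $P$?
\end{ques}

We have not seen the question stated in this generality, but two cases of it are well known, both on $\PP^1$ with coordinate $z$. If $n=1$ and $f_1=z$, it is Ih's conjecture for roots of unity, proved by Baker-Ih-Rumely \cite{BIR}. If $f_1=z$ and the other $f_i$ are constant, the dependent points form the division group of a finitely generated group, and finiteness is a theorem of Grant-Ih \cite{GI}. In these cases the Galois orbits of the dependent points are described by cyclotomy and Kummer theory. In general $Z$ is just one component of $\{f^a=1\}$, and its conjugates need not make up the whole hypersurface. So it is not enough to know that $f^a(P)-1$ has a prime factor outside $S$: one has to show that $Z$ itself accounts for such a prime.

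We answer Question \ref{MainQues} without using any information on how $\{f^a=1\}$ decomposes.

\begin{thm}\label{MainThm}
Let $P\in V(K)$ be independent. For every finite set $S$ of places of $K$, only finitely many dependent prime divisors of $V_{\Kbar}$ are $S$-integral with respect to $P$.
\end{thm}

The main case is that of a curve $V=C$, where we can say more. Fix a nonnegative Weil height $h$ on $C$ attached to an ample divisor, and for $Q\in C(\Kbar)$ put
\begin{equation*}
D(Q)=[K(Q):K],\qquad H(Q)=D(Q)(1+h(Q)).
\end{equation*}
By Northcott's theorem only finitely many points have $H(Q)$ below a given bound. If $Q\neq P$, the ideal sheaf of the closure of $P$ pulls back along $Q$ to a nonzero ideal of $\Ocal_{K(Q)}$. Let $\afrak_S(P,Q)$ denote the part of this ideal prime to $S$.

\begin{thm}\label{CurveThm}
Let $V=C$ be a curve and let $P\in C(K)$ be independent. There are a constant $c>0$ and a finite set $S_0$ of places such that the following hold for all but finitely many dependent points $Q\in C(\Kbar)$.
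\begin{quote}
{\bf (a)} $Q$ meets $P$ at a prime $\pfrak$ of $K$ with
\begin{equation*}
\Nm\pfrak\geq c\,\frac{H(Q)^{1/2}}{\log 2H(Q)}.
\end{equation*}
{\bf (b)} If $S\supseteq S_0$ is finite and $f^a(Q)=1$ with $a\neq0$, then
\begin{equation*}
\frac{\log\Nm\afrak_S(P,Q)}{[K(Q):\QQ]}=\frac{h(f^a(P))}{\deg f^a}\Big(1+O\Big(\frac{\log 2|a|}{D(Q)^{1/2}}\Big)\Big).
\end{equation*}
Here $h(f^a(P))$ is the absolute logarithmic height, and the implied constant does not depend on $a$ or $Q$.
\end{quote}
\end{thm}

No condition is placed on the position of $P$ at any place, and the dependent points are not required to have bounded height.

\medskip

{\em Example 1.} On $\PP^1$ take $f_1=z$ and $f_2=1-z$. The point $z=3$ is independent. Hence, among the algebraic numbers $z\neq0,1$ for which $z$ and $1-z$ are multiplicatively dependent, only finitely many have $z-3$ a unit. The point $z=2$ is dependent, and for it the conclusion fails: if $\zeta\neq1$ is a root of unity of odd order, then $z=1-\zeta$ is dependent and $z-2=-(1+\zeta)$ is a unit. So the hypothesis on $P$ is needed.

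\medskip

{\em Example 2.} Let $\gamma_1,\dots,\gamma_r\in K^\times$ be multiplicatively independent, and let $\Gamma$ be the division group of the group they generate. Suppose that $f_1(P),\dots,f_n(P)$ are independent modulo $\Gamma$. Adjoining the $\gamma_j$ to the list of functions, we find that only finitely many points of a curve at which the $f_i$ are dependent modulo $\Gamma$ are $S$-integral with respect to $P$. For $n=1$ and $f_1=z$ this is the result of \cite{GI} quoted above.

\medskip

{\em Example 3.} Let $M$ be an orientable hyperbolic $3$-manifold of finite volume with one cusp. Let $C$ be a smooth projective model of the canonical curve of $\mathrm{SL}_2$-characters of $\pi_1(M)$, replaced by a double cover if necessary so that the peripheral eigenvalues $m,l$ are rational functions. They are multiplicatively independent modulo constants. By Thurston's Dehn filling theorem, all but finitely many slopes $p/q$ give distinct points of $C$, corresponding to the holonomies of the filled manifolds, at which $m^{2p}l^{2q}=1$; see \cite{NZ}. Let $\gamma\in\pi_1(M)$ have nonconstant trace on $C$. Dependent points of $C$ have bounded height \cite{BMZ}, so for all but finitely many $k\in\ZZ$ the trace of $\gamma$ takes the value $k$ at an independent point. For each such $k$ and each $S$, Theorem \ref{MainThm} shows that $\mathrm{tr}(\gamma)-k$ is an $S$-unit at only finitely many Dehn filling points.

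\medskip

The main tool is the arithmetic Hodge index theorem. As in \cite{BIR}, the proof compares the positive height of $P$ with a sum of local terms which measure how close the conjugates of $Q$ come to $P$. Petsche \cite{Pe} showed, for the preperiodic points of a rational map, that the local terms vanish in the limit when $P$ is separated from these points and from their limiting measure by discs of fixed radius. In our situation the relevant height function $h\circ f^a/\deg f^a$ changes with $Q$, and dependent points may accumulate at $P$. We therefore surround $P$ and the conjugates of $Q$ by discs which depend on $Q$, small enough that the local terms vanish exactly. The Hodge index theorem then forces the discs about $P$ to be very small (Proposition \ref{KeyProp}). Linear forms in logarithms limit how much of this can come from any one place, so that a large prime must be involved.

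The device of spreading a Galois orbit over small circles and applying the Cauchy-Schwarz inequality is due, on $\PP^1$, to Favre and Rivera-Letelier \cite{FRL}; see also Fili \cite{Fi}. Heights which vary with the direction of a linear relation were used by DeMarco-Mavraki \cite{DM} on elliptic surfaces.

We do not prove Ih's conjecture for the torsion points of $\GG_m^n$ when $n\geq2$. That would call for a lower bound on the distance from a torsion point to a fixed hypersurface, whereas we only need distances to a fixed point. See Dimitrov-Habegger \cite{DH} and Cheng \cite{Ch} for that problem, and de Jong-Looper-Shokrieh \cite{dJLS} for abelian varieties over function fields.

\section{Local Estimates on Curves}\label{LocalSect}

\subsection{Absolute values and a plane model}\label{PlaneSect}

For a number field $L$, let $M_L$ be its set of places. For $w\in M_L$ let $|\cdot|_w$ extend the usual real or $p$-adic absolute value on $\QQ$, let $\CC_w$ be the completed algebraic closure of $L_w$, and put $n_w=[L_w:\QQ_w]/[L:\QQ]$. The product formula holds with the weights $n_w$, and the archimedean weights have sum $1$. We write $C_w^{\an}$ for the Riemann surface or Berkovich curve attached to $C$ over $\CC_w$.

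Until \S\ref{HigherSect}, $V=C$ is a curve and $P\in C(K)$ is independent. Implied constants may depend on $K$, $C$, $P$, the $f_i$, and the choices made in this subsection. They never depend on $a$, $Q$, or the place.

A general projection gives functions $t,y$ with $K(C)=K(t,y)$ and $t(P)=y(P)=0$, which satisfy an irreducible equation $G(t,y)=0$ with $G_Y(0,0)\neq0$. Each $f_i$ is a unit in the local ring at $P$, so $f_i=A_i(t,y)/B_i(t,y)$ for polynomials $A_i,B_i$ over $K$ which do not vanish at the origin. Let $\Acal$ be the list $G_Y,A_1,B_1,\dots,A_n,B_n$, and let $\Delta$ be the product of its members. The smooth affine curve
\begin{equation*}
U=\{G=0,\ \Delta\neq0\}
\end{equation*}
is an open subset of $C$ containing $P$. On $U$ the $f_i$ are units and $t$ is \'etale. For $v\in M_K$ and $x\in U(\CC_v)$ define
\begin{align*}
\Lambda_v(x)&=\max\{1,|t(x)|_v,|y(x)|_v,|\Delta(x)|_v^{-1}\},\\
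d_v(x)&=\min\{1,\max\{|t(x)|_v,|y(x)|_v\}\},\qquad \lambda_v(x)=-\log d_v(x).
\end{align*}
We use the same notation at places of finite extensions of $K$. The only common zero of $t$ and $y$ on $C$ is $P$, where $t$ is a uniformizer. Hence $(\lambda_v)$ is a Weil function for the divisor $(P)$.

\subsection{Discs of controlled radius}

We need the implicit function theorem with a radius which is bounded below in terms of $\Lambda_v(x)$.

\begin{lem}\label{DiscLem}
There are an integer $e\geq1$ and numbers $b_v\geq1$ in $|\CC_v^\times|_v$, almost all equal to $1$, with the following property. Let $x\in U(\CC_v)$ and put $R=R_v(x)=b_v^{-1}\Lambda_v(x)^{-e}$. There is an open immersion $s_x$ of the open disc $|\tau|_v<R$ into $U_v^{\an}$ such that $s_x(0)=x$, $t(s_x(\tau))=t(x)+\tau$, and
\begin{quote}
{\bf (a)} $|y(s_x(\tau))-y(x)|_v\leq|\tau|_v/R$; \\
{\bf (b)} for each $i$, the number $\log|f_i(s_x(\tau))/f_i(x)|_v$ is zero if $v$ is non-archimedean, and has absolute value at most $|\tau|_v/R$ if $v$ is archimedean.
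\end{quote}
\end{lem}

\begin{proof}
For $A\in\Acal$ we have $1/A=(\Delta/A)/\Delta$. So there are an integer $k\geq1$ and numbers $b_v'\geq1$, almost all $1$, such that $\Omega=b_v'\Lambda_v(x)^k$ bounds each $|A(x)|_v^{-1}$, and also bounds every Taylor coefficient of $G$ and of each $A\in\Acal$ at $(t(x),y(x))$. After division by $G_Y(x)$, the equation $G(t(x)+\tau,y(x)+\xi)=0$ becomes
\begin{equation}\label{FixedEq}
\xi=\sum c_{ij}\tau^i\xi^j,\qquad |c_{ij}|_v\leq\Omega^2,
\end{equation}
where $(i,j)$ runs over a fixed finite set of pairs with $2i+j\geq2$.

This has a unique formal solution $\xi=\sum_{m\geq1}\xi_m\tau^m$. By induction, $\xi_m$ is a universal polynomial in the $c_{ij}$, of degree at most $2m-1$, with nonnegative integer coefficients. The sum of these coefficients grows at most exponentially in $m$, because (\ref{FixedEq}) has a holomorphic solution near $0$ when all $c_{ij}$ equal $1$. Therefore $|\xi_m|_v\leq(\kappa_v\Omega^4)^m$, where $\kappa_v\geq1$ is a constant which equals $1$ at non-archimedean places. Substituting, we find that for $m\geq1$ the coefficient of $\tau^m$ in
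\begin{equation*}
A(t(x)+\tau,y(x)+\xi(\tau))/A(x)
\end{equation*}
is at most $(\kappa_v'\Omega^6)^m$, with $\kappa_v'\geq\kappa_v$ of the same kind.

Take $e=6k$, and choose $b_v$ so that these bounds are at most $R^{-m}$ for non-archimedean $v$ and at most $(10R)^{-m}$ for archimedean $v$. Then $s_x(\tau)=(t(x)+\tau,y(x)+\xi(\tau))$ converges for $|\tau|_v<R$ and satisfies {\bf (a)}. Moreover $|A(s_x(\tau))/A(x)-1|_v$ is at most $|\tau|_v/R<1$ in the first case, and at most $|\tau|_v/(9R)$ in the second. This proves {\bf (b)} and shows that $s_x$ takes values in $U_v^{\an}$. Being a section of the \'etale map $t-t(x)$ over an open disc, $s_x$ is an open immersion.
\end{proof}

For $0<r\leq R_v(x)$, let $B_v(x,r)$ denote the image under $s_x$ of the open disc $|\tau|_v<r$. Since $R_v(x)\leq1$, we have
\begin{equation}\label{DiscSize}
\max\{|t-t(x)|_v,|y-y(x)|_v\}<r/R_v(x)\qquad\text{on }B_v(x,r).
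\end{equation}

We now fix the set $S_0$ of Theorem \ref{CurveThm}. It contains the archimedean places, and it is large enough that for $v\notin S_0$ the following hold: $b_v=1$; the polynomials $G$ and $A\in\Acal$ have $v$-integral coefficients; $|\Delta(P)|_v=1$; and the equations defining $U$ define an open subscheme of the model $\Vcal$ over the local ring at $v$. At such a place, $t$ and $y$ generate the ideal of the closure of $P$. Also, if $d_v(x)<1$ then $R_v(x)=1$, and Hensel's lemma gives
\begin{equation}\label{GoodDisc}
B_v(x,1)=B_v(P,1),\qquad \lambda_v(x)=-\log|t(x)|_v.
\end{equation}

\subsection{The distance from $P$ to a dependent point}

Let $\Nm v$ be the norm of the prime corresponding to $v$, and put $\Nm v=2$ if $v$ is archimedean. We use the following consequence of the theorems of Matveev \cite{Ma} and Yu \cite{Yu}. Given $\alpha_1,\dots,\alpha_n\in K^\times$, there is a constant $c_0$ such that
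\begin{equation}\label{Baker}
-\log|\alpha_1^{a_1}\cdots\alpha_n^{a_n}-1|_v\leq c_0\,\Nm v\,\log2|a|
\end{equation}
for all $v\in M_K$ and all $a\in\ZZ^n$ for which the product is not $1$.

\begin{lem}\label{SepLem}
If $x\in U(\CC_v)$ and $f^a(x)=1$ with $a\neq0$, then $\lambda_v(x)\ll\Nm v\,\log2|a|$.
\end{lem}

\begin{proof}
Put $d=d_v(x)$. There are numbers $\beta_v\geq1$, almost all $1$, such that $|A(x)/A(P)-1|_v\leq\beta_vd$ for all $A\in\Acal$ whenever $d<1$. We may assume that $8|a|\beta_vd<1$, since otherwise the bound is immediate. The number $f^{-a}(P)=f^a(x)/f^a(P)$ is a product of $2|a|$ factors of the form $(A(x)/A(P))^{\pm1}$. Hence
\begin{equation*}
|f^{-a}(P)-1|_v\leq8|a|\beta_vd.
\end{equation*}
The left side is nonzero because $P$ is independent, and the lemma follows from (\ref{Baker}).
\end{proof}

\section{Heights, the Hodge Index Theorem, and the Proofs of Theorems \ref{MainThm} and \ref{CurveThm}}

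\subsection{Heights of monomials}

For $x\in U(L)$ put
\begin{equation*}
h(x)=\sum_{w\in M_L}n_w\log\Lambda_w(x),\qquad h_P(x)=\sum_{w\in M_L}n_w\lambda_w(x).
\end{equation*}
These are nonnegative Weil heights attached to ample divisors on $C$, so $1+h\ll1+h_P\ll1+h$. For the same reason, the choice of height in Theorem \ref{CurveThm} affects $H(Q)$ only by a bounded factor, and we use this $h$ from now on. See \cite{BG} for the standard facts on heights and Weil functions. The proof of part {\bf (a)} below is a version of the bounded height argument of \cite{BMZ}.

\begin{lem}\label{HeightLem}
Let $Q\in U(\Kbar)$ be dependent.
\begin{quote}
{\bf (a)} If $f^a(Q)=1$ with $a\neq0$, then $f^a$ is nonconstant, and
\begin{equation*}
D(Q)\leq\deg f^a\ll|a|,\qquad \frac{h(f^a(P))}{\deg f^a}\gg1+h(Q).
\end{equation*}
{\bf (b)} There is such an $a$ with $\log2|a|\ll\log2H(Q)$.
\end{quote}
\end{lem}

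\begin{proof}
{\bf (a)} Put $g=f^a$ and $\delta=\deg g$. Since $g(Q)=1\neq g(P)$, the function $g$ is nonconstant. Every $K$-conjugate of $Q$ is a zero of $g-1$, so $D(Q)\leq\delta$, and clearly $\delta\ll|a|$.

For each point $z$ which is a zero or pole of some $f_i$, choose a nonnegative Weil function $(\lambda_{z,v})$ for $(z)$, over a fixed field containing all these points. Let $h_z$ be the associated height. Write $O_v(1)$ for a quantity bounded by a constant which depends on $v$ and is zero for almost all $v$. Then
\begin{equation*}
\log|g(x)|_v=-\sum_z\ord_z(g)\lambda_{z,v}(x)+|a|\,O_v(1).
\end{equation*}
For given $x$ and $v$, all but at most one of the numbers $\lambda_{z,v}(x)$ are $O_v(1)$. Since $\sum_z|\ord_z(g)|\ll|a|$, it follows that
\begin{equation*}
\log^+|g(x)|_v=\sum_z\max\{0,-\ord_z(g)\}\lambda_{z,v}(x)+|a|\,O_v(1).
\end{equation*}
Take $x=Q$ and sum over all places. The left side contributes $h(g(Q))=0$, and $1+h_z\gg1+h$ because $(z)$ is ample. We obtain $\delta(1+h(Q))\ll|a|$.

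On the other hand the $f_i(P)$ are multiplicatively independent, and the logarithmic embedding of a group of $S$-units has finite kernel and discrete image. So $a\mapsto h(f^a(P))$ extends to a norm on $\RR^n$, and $h(g(P))\gg|a|$. This proves {\bf (a)}.

{\bf (b)} Suppose that $n$ nonzero numbers of height at most $h_0$, lying in a field of degree $d_0$, are multiplicatively dependent. Then they satisfy a nontrivial relation with exponents at most $(2d_0(1+h_0))^{c(n)}$ in absolute value. This is a weak form of the bounds of Loxton-van der Poorten \cite{LvdP} and Loher-Masser \cite{LM}, applied to a minimal dependent subset; for a single root of unity it is elementary. Apply it to the numbers $f_i(Q)$, which have height $\ll1+h(Q)$.
\end{proof}

\subsection{Adelic divisors attached to discs}

By an \emph{adelic divisor} $\bar E$ on $C$ over a number field $L\supseteq K$ we mean a divisor $E$ together with Green's functions $u_{E,w}=-\log\|1_E\|_w$ on the curves $C_w^{\an}$, coming from an integrable adelic metric on $\Ocal(E)$ in the sense of Zhang \cite{Zh2}. We allow rational linear combinations, and we enlarge $L$ when convenient; the quantities below are unchanged by this. Each $\bar E$ has a curvature measure $\mu_{E,w}$ of total mass $\deg E$, which is positive when $\bar E$ is semipositive. The height of $x\in C(L)$ is
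\begin{equation*}
h_{\bar E}(x)=\sum_wn_w\,(u_{E,w}+\log|\varphi|_w)(x),
\end{equation*}
where $\varphi\in L(C)$ is a local equation for $E$ at $x$. It is extended to divisors by linearity.

\begin{prop}\label{PairingProp}
There is a symmetric bilinear pairing on adelic divisors with the following properties.
\begin{quote}
{\bf (a)} $\bar E\cdot\bar E'=h_{\bar E'}(E)+\sum_wn_w\int u_{E,w}\,d\mu_{E',w}$. \\
{\bf (b)} If $\deg E=0$ then $\bar E^2\leq0$. Consequently $(\bar E\cdot\bar E')^2\leq(\bar E^2)(\bar E'^2)$ whenever $\deg E=\deg E'=0$. \\
{\bf (c)} Let $g\in L(C)$ be nonconstant. Its polar divisor, with the Green's functions $\log^+|g|_w$, is a semipositive adelic divisor $\bar E_g$. It satisfies $\bar E_g^2=0$ and $h_{\bar E_g}(x)=h(g(x))$.
\end{quote}
\end{prop}

\begin{proof}
The pairing is defined in \cite{Zh2}, and {\bf (a)} is the induction formula of Chambert-Loir and Thuillier \cite{CLT}. Part {\bf (b)} is the Hodge index theorem of Faltings \cite{Fa} and Hriljac \cite{Hr}, in the adelic form given in \cite{YZ}. For {\bf (c)}, note that $\bar E_g$ is the pullback under $g$ of $\Ocal(1)$ with its standard metric, which is semipositive and has self-intersection zero.
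\end{proof}

Let $x\in U(L)$ and $0<\rho\leq1/2$. Choose radii $r_w\in|\CC_w^\times|_w$, almost all equal to $1$, with $r_w\leq R_w(x)$ for all $w$ and $r_w\leq\rho R_w(x)$ for archimedean $w$. Define
\begin{equation*}
u_{x,w}=\begin{cases}\log\big(r_w/|t-t(x)|_w\big)&\text{on }B_w(x,r_w),\\ 0&\text{elsewhere on }C_w^{\an}.\end{cases}
\end{equation*}

These functions make $(x)$ a semipositive adelic divisor $\bar x$, whose curvature $\mu_{x,w}$ is a probability measure on the boundary of $B_w(x,r_w)$. Indeed, at an archimedean place the metric is continuous and its curvature is the uniform measure on the boundary circle. At a non-archimedean place the open disc has a single boundary point \cite{BPR}, which is of type II because its image under $t$ is. The function $u_{x,w}$ has slope one along the segment from this point to $x$, and is locally constant off the segment. It therefore defines a model metric whose curvature is the Dirac mass at the boundary point; see \cite{Zh1} or \cite{Th}. Finally, for almost all $w$ the disc is the residue class of $x$ in a smooth model, and the metric is the one given by that model.

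\begin{lem}\label{IntLem}
Let $\bar x$ be as above.
\begin{quote}
{\bf (a)} $\bar x^2=\sum_wn_w\log r_w$. \\
{\bf (b)} If $\bar x'$ is another such divisor and $x'\neq x$, then
\begin{equation*}
\bar x\cdot\bar x'=\sum_wn_w\Big(u_{x',w}(x)+\int u_{x,w}\,d\mu_{x',w}\Big).
\end{equation*}
Each term is nonnegative, and it is zero if the two discs at $w$ are disjoint. \\
{\bf (c)} If $g=f^a$ is nonconstant, then $h(g(x))\leq\bar x\cdot\bar E_g\leq h(g(x))+\rho|a|$.
\end{quote}
\end{lem}

\begin{proof}
All three parts come from Proposition \ref{PairingProp} {\bf (a)}. For {\bf (a)}, compute $h_{\bar x}(x)$ with the local equation $t-t(x)$, and observe that $u_{x,w}$ vanishes on the support of $\mu_{x,w}$. For {\bf (b)}, the functions and measures involved are nonnegative, and if two open discs are disjoint then neither meets the closure of the other.

The lower bound in {\bf (c)} follows on taking $E=(x)$ and $E'=E_g$. For the upper bound exchange their roles. The poles of $g$ lie outside $U$, where $u_{x,w}=0$, so
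\begin{equation*}
\bar x\cdot\bar E_g=\sum_wn_w\int\log^+|g|_w\,d\mu_{x,w}.
\end{equation*}
By Lemma \ref{DiscLem} {\bf (b)} and continuity, the integral equals $\log^+|g(x)|_w$ if $w$ is non-archimedean, and exceeds it by at most $\rho|a|$ if $w$ is archimedean.
\end{proof}

\subsection{The main inequality and the proof of Theorem \ref{CurveThm}}

Let $\Sigma$ be a set of places of $K$, finite or infinite, containing $S_0$. For $Q\in U(\Kbar)$ with $Q\neq P$, put
\begin{equation*}
i_\Sigma(Q)=\sum_{v\notin\Sigma}\frac{n_v}{D(Q)}\sum_\sigma\lambda_v(\sigma Q),\qquad m_\Sigma(Q)=\sum_{v\in\Sigma}n_v\max_\sigma\lambda_v(\sigma Q),
\end{equation*}
where $\sigma$ runs over the $K$-embeddings of $K(Q)$ in $\CC_v$. Thus $i_\Sigma$ is the normalized intersection number of $P$ and $Q$ outside $\Sigma$, while $m_\Sigma$ records only the nearest conjugate at each place of $\Sigma$.

\begin{prop}\label{KeyProp}
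Let $Q\in U(\Kbar)$ satisfy $f^a(Q)=1$ with $a\neq0$. Put $D=D(Q)$, $\ell=\log2|a|$, and $\eta=h(f^a(P))/\deg f^a$. Then
\begin{equation*}
(i_\Sigma(Q)-\eta)^2\ll\frac{\eta\ell}{D}\,\big(m_\Sigma(Q)+\ell+\eta\big),
\end{equation*}
and the implied constant does not depend on $\Sigma$.
\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_D$ be the $K$-conjugates of $Q$, and let $L$ be a finite Galois extension of $K$ over which they are rational. Put $\rho=1/(2D|a|)$. Lemma \ref{HeightLem} {\bf (a)} gives $\log(1/\rho)\ll\ell$ and $1+h(Q)\ll\eta$.

We first choose the discs. Let $\rho_w=\rho$ for archimedean $w\in M_L$, and $\rho_w=1$ otherwise. If $w$ lies over $\Sigma$, put
\begin{equation*}
\theta_w(Q_j)=d_w(Q_j),\qquad\theta_w(P)=\min_jd_w(Q_j).
\end{equation*}
At the other places put $\theta_w(Q_j)=\theta_w(P)=1$. For $x\in\{P,Q_1,\dots,Q_D\}$, define $\bar x$ using the radii
\begin{equation*}
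r_w(x)=\rho_w\,\theta_w(x)\,R_w(x).
\end{equation*}
With $g=f^a$, consider the three adelic divisors of degree one
\begin{equation*}
\bar P,\qquad\bar Z=\frac1D\sum_j\bar Q_j,\qquad\bar E=\frac{\bar E_g}{\deg g}.
\end{equation*}

We claim that
\begin{equation}\label{PZ}
\bar P\cdot\bar Z=i_\Sigma(Q).
\end{equation}
Fix $j$ and $w$, and put $d=d_w(Q_j)$. Suppose that $w$ lies over $\Sigma$ or that $d=1$. Then $\theta_w(P)$ and $\theta_w(Q_j)$ are at most $d$. If the discs about $P$ and $Q_j$ had a common point, then (\ref{DiscSize}) and the triangle inequality (ultrametric when $w$ is finite) would give $\max\{|t(Q_j)|_w,|y(Q_j)|_w\}<d$, which is false. So the discs are disjoint, and $w$ contributes nothing to $\bar Q_j\cdot\bar P$. In the remaining case $w$ does not lie over $S_0$, and $d<1$. By (\ref{GoodDisc}) the two discs coincide, so the integral in Lemma \ref{IntLem} {\bf (b)} vanishes and the local term is $u_{P,w}(Q_j)=\lambda_w(Q_j)$. Summing over $w$ and averaging over $j$ gives (\ref{PZ}).

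Next, $\bar E^2=0$, and Lemma \ref{IntLem} {\bf (c)} with $g(Q_j)=1$ gives
\begin{equation}\label{WithE}
0\leq\bar Z\cdot\bar E\leq\frac1{2D},\qquad\eta\leq\bar P\cdot\bar E\leq\eta+\frac1{2D}.
\end{equation}
By Lemma \ref{IntLem} {\bf (a)},
\begin{align*}
-\bar P^2&=\log(1/\rho)+m_\Sigma(Q)+O(1),\\
-\bar Q_j^2&\leq\log(1/\rho)+h_P(Q)+e\,h(Q)+O(1)\ll\eta\ell.
\end{align*}
The products $\bar Q_j\cdot\bar Q_k$ with $j\neq k$ are nonnegative, so $-\bar Z^2\leq O(\eta\ell/D)$. Together with (\ref{WithE}) and Proposition \ref{PairingProp} {\bf (b)}, these bounds show that
\begin{equation*}
0\leq-(\bar Z-\bar E)^2\ll\frac{\eta\ell}{D},\qquad0\leq-(\bar P-\bar E)^2\ll m_\Sigma(Q)+\ell+\eta.
\end{equation*}
On the other hand, (\ref{PZ}) and (\ref{WithE}) give
\begin{equation*}
(\bar Z-\bar E)\cdot(\bar P-\bar E)=i_\Sigma(Q)-\eta+O(1/D).
\end{equation*}
Now apply the Cauchy-Schwarz inequality of Proposition \ref{PairingProp} {\bf (b)}. The error $O(1/D)$ is absorbed because $\eta\gg1$ and $\ell\gg1$.
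\end{proof}

\begin{proof}[Proof of Theorem \ref{CurveThm}]
The set $C\setminus U$ is finite, so we may assume that $Q\in U(\Kbar)$. We keep the notation of Proposition \ref{KeyProp}.

For {\bf (b)}, take $\Sigma=S$. By the choice of $S_0$,
\begin{equation*}
i_S(Q)=\frac{\log\Nm\afrak_S(P,Q)}{[K(Q):\QQ]}.
\end{equation*}
Lemma \ref{SepLem} gives $m_S(Q)\ll_S\ell$, so $m_S(Q)+\ell+\eta\ll_S\eta\ell$. The proposition then yields $|i_S(Q)-\eta|\ll_S\eta\ell/D^{1/2}$, as required.

For {\bf (a)}, write $H=H(Q)$, and choose $a$ as in Lemma \ref{HeightLem} {\bf (b)}, so that $\ell\ll\log2H$. Take $\Sigma=M_K$ and write $m=m_\Sigma(Q)$. We first show that
\begin{equation}\label{LowerBound}
m+\ell\gg H/\ell.
\end{equation}
Here $i_\Sigma(Q)=0$, so the proposition reads
\begin{equation*}
D\eta/\ell\leq c_1(m+\ell+\eta)
\end{equation*}
for some constant $c_1$. If $D\geq2c_1\ell$, the term $c_1\eta$ is at most half of the left side, and therefore $m+\ell\gg D\eta/\ell\gg H/\ell$. If $D<2c_1\ell$, then
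\begin{equation*}
H/\ell\ll1+h(Q)\ll1+h_P(Q)\leq1+m,
\end{equation*}
since an average is at most a maximum. This proves (\ref{LowerBound}).

Let $X$ be the largest of $2$ and the numbers $\Nm v$ for which $\lambda_v(\sigma Q)>0$ for some $\sigma$. There are $O(X)$ places with $\Nm v\leq X$, so Lemma \ref{SepLem} gives
\begin{equation}\label{UpperBound}
m+\ell\ll X^2\ell.
\end{equation}
From (\ref{LowerBound}) and (\ref{UpperBound}) we obtain $X\gg H^{1/2}/\log2H$. For all but finitely many $Q$ this exceeds $\Nm v$ for every $v\in S_0$. Then $X$ is the norm of a prime outside $S_0$, and $Q$ meets $P$ at that prime.
\end{proof}

\subsection{The proof of Theorem \ref{MainThm}}\label{HigherSect}

It remains to pass from curves to varieties of any dimension.

\begin{proof}[Proof of Theorem \ref{MainThm}]
For curves the result follows from Theorem \ref{CurveThm} {\bf (a)}. So let $k=\dim V\geq2$, and suppose that there is an infinite set $\Zcal$ of dependent prime divisors which are $S$-integral with respect to $P$.

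Fix a projective embedding of $V$ with hyperplane class $\mathcal H$. Let $W$ be the union of the supports of the divisors of the $f_i$; thus $P\notin W$. By Bertini's theorem, a general linear section through $P$ of codimension $k-1$, defined over $K$, is a smooth geometrically irreducible curve $C$ which avoids the pairwise intersections of the components of $W_{\Kbar}$. The zeros and poles of any $f^a$ are then disjoint near $C$, so $f^a$ defines a morphism to $\PP^1$ on a neighborhood of $C$.

No $Z\in\Zcal$ contains the independent point $P$, so $Z\cap C$ is finite and nonempty. Each of its points outside $W$ is dependent and $S$-integral with respect to $P$. By the case of curves, all the sets $Z\cap C$ lie in one finite set $T\subset C(\Kbar)$.

We claim that the degrees of the divisors in $\Zcal$ are bounded. Let $Z\in\Zcal$, and let $g=f^a$, $a\neq0$, be equal to $1$ on $Z$. Then $g=1$ on $Z\cap C$ and $g(P)\neq1$, so $g|_C$ is nonconstant. The intersection multiplicity of $Z$ and $C$ at a point $x\in Z\cap C$ is at most
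\begin{equation*}
\ord_x(g|_C-1)=1+\ord_x\big(d(g|_C)/g|_C\big).
\end{equation*}
This differential has at worst simple poles, all in $W\cap C$, so its number of zeros is bounded independently of $a$. Summing over $x\in Z\cap C\subseteq T$ proves the claim.

Let $\Gamma_Z$ be the group of $b\in\ZZ^n$ such that $f^b$ is constant on $Z$. It is cut out by the equations $\sum_ib_i\,\ord_Y(f_i|_Z)=0$, where $Y$ runs over the prime divisors of the normalization of $Z$. Choose $N$ such that $N\mathcal H-F$ is ample whenever $F$ is the divisor of zeros or of poles of one of the $f_i$. The pullback of such an $F$ to the normalization of $Z$ is effective, of degree $F\cdot Z\cdot\mathcal H^{k-2}\leq N\deg Z$. Hence $|\ord_Y(f_i|_Z)|\leq N\deg Z$. So only finitely many equations, and only finitely many groups $\Gamma_Z$, can occur.

After replacing $\Zcal$ by an infinite subset, we may assume that all the groups $\Gamma_Z$ are equal. Choose $g=f^a$, $a\neq0$, which is equal to $1$ on one member of $\Zcal$. Then $g$ is nonconstant on $V$, but it is constant on every $Z\in\Zcal$. As each $Z$ contains a point of $T$, this constant belongs to the finite set $g(T)$. Thus the members of $\Zcal$ are components of finitely many fibers of $g$, contradicting the assumption that $\Zcal$ is infinite.
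\end{proof}

\end{document}
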